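# On signed Takagi–Landsberg functions: Hausdorff dimension, local time, and the effect of the signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** All functions in the class $\mathfrak X^H$ of signed Takagi–Landsberg functions with Hurst parameter $H\in(0,1)$ have the same dyadic $p^{\text{th}}$ variation, and their graphs have box dimension $2-H$. We show that the Hausdorff dimensions of these graphs fill an interval $[d(H),2-H]$ with $1<d(H)<2-H$. A Baire-typical function in $\mathfrak X^H$ has the minimal dimension $d(H)$ and no local time. Every function in the class can be brought into this form by changing a vanishing proportion of its signs. We also prove that $d(H)\to1$ as $H\downarrow0$, and we give two-sided polynomial bounds for $d(H)$ at both ends of the parameter range. The loss of dimension occurs for every compactly supported orthonormal wavelet that is Hölder continuous of order greater than $H$. In no such basis do the moduli of the coefficients determine the Hausdorff dimension of the graph.

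## 1 Introduction

This paper has two aims. The first is to decide whether signed Takagi–Landsberg functions have the geometry of fractional Brownian paths. Mishura and Schied [19] proposed these functions as test integrators for the pathwise Itô calculus of Föllmer [14] and Cont and Perkowski [9]. They showed that the signs only permute the increments along each dyadic partition, so that the $p^{\text{th}}$ variation does not depend on them. The same is true of the box dimension of the graph, which is $2-H$. When all signs are positive, the Hausdorff dimension is also $2-H$, by a theorem of Bárány, Hochman, and Rapaport [3].

We show that this last property fails for most choices of signs, in the sense of Baire category, and that it fails for every $H\in(0,1)$. For small $H$ the failure is almost total: the typical graph has box dimension close to $2$ and Hausdorff dimension close to $1$. The typical function also has a singular occupation measure, and the pathwise Tanaka formula does not hold for it.

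The second aim is to show that this is a general feature of wavelet expansions. The upper box dimension of a graph can be computed from the moduli of the wavelet coefficients [11, 16]. For the Hausdorff dimension, Roueff [22] obtained upper bounds in terms of these coefficients, and matching lower bounds for classes of random series. We prove that no formula in terms of the moduli can exist. Every series whose coefficients are of exact order $2^{-mH}$ in generation $m$ has a graph of dimension less than $2-H$ once a vanishing proportion of its signs has been changed suitably.

These results contrast with those for Weierstrass-type series, where the value $2-H$ has been confirmed in increasing generality; see Hunt [15], Shen [23], Ren and Shen [21], and Liu [17] with the references therein. Graphs whose Hausdorff and box dimensions differ are known among self-affine functions of Bedford–McMullen type [18, 24], and singular occupation measures occur there as well [4]. Those examples are built on a rectangular grid, whereas here $H$, the basis, and the moduli are prescribed. Closest in spirit is the work of Allaart [2], who showed for $H=1$ that location-dependent signs can enlarge level sets. The dependence of the $p^{\text{th}}$ variation on the partition is a separate question, studied recently in [8, 10].

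Section 2.1 contains the result on general series. Section 2.2 treats the class $\mathfrak X^H$ and pathwise Itô calculus, and Section 2.3 gives the bounds for $d(H)$. The proofs are collected in Section 3.

## 2 Main results

The Faber–Schauder functions are $e_{0,0}(t)=(\min\{t,1-t\})^+$ and $e_{m,k}(t)=2^{-m/2}e_{0,0}(2^mt-k)$. For $H\in(0,1)$, the class $\mathfrak X^H$ consists of the functions

$$x=\sum_{m=0}^\infty2^{m(\frac12-H)}\sum_{k=0}^{2^m-1}\theta_{m,k}e_{m,k},\qquad\theta_{m,k}\in\{-1,+1\}.\tag{2.1}$$

It is part of the flexible Takagi class of Allaart [1] and is compact in $C[0,1]$. The Takagi–Landsberg function $x^H$ is the member with all signs equal to $+1$.

For $g\in C[0,1]$, we write $\Gamma(g)$ for the graph of $g$. The *occupation measure* $\mu_g$ is the image of Lebesgue measure under $g$. The symbol $\dim$ denotes Hausdorff dimension. A set is *residual* if it contains a countable intersection of open dense sets.

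### 2.1 Changing the signs in a wavelet-type series

Let $\psi:\mathbb R\to\mathbb R$ be compactly supported and Hölder continuous of some order greater than $H$. Put $\psi_{m,k}(t)=\psi(2^mt-k)$. We consider series

$$f(t)=\sum_{m=0}^\infty2^{-mH}\sum_kc_{m,k}\psi_{m,k}(t),\qquad 0\le t\le1,\qquad A^{-1}\le|c_{m,k}|\le A,\tag{2.2}$$

where $k$ runs through the integers for which $\psi_{m,k}$ does not vanish identically on $[0,1]$. We call $m$ the *generation*. A *version* of $f$ is a series obtained by changing the signs of some coefficients. The set of versions carries the product topology of the signs. For $\psi=e_{0,0}$ and $c_{m,k}=1$, this set is $\mathfrak X^H$.

We assume that

$$\int_{\mathbb R}\prod_{(i,k)\in S}\psi_{i,k}(t)\,dt\ne0\quad\text{for some finite nonempty set }S\subset\mathbb N_0\times\mathbb Z.\tag{2.3}$$

This holds whenever $\int\psi\neq0$, and in particular for $e_{0,0}$.

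**Theorem 2.1.** *Suppose that (2.3) holds. There exists $\varepsilon=\varepsilon(\psi,H,A)>0$ such that, for every $f$ as in (2.2), the versions $g$ of $f$ for which*

$$\dim\Gamma(g)\le2-H-\varepsilon\qquad\text{and}\qquad\mu_g\text{ is singular}$$

*form a residual set. Moreover, such a version can be obtained from $f$ by changing only $o(2^m)$ signs in generation $m$.*

The next corollary applies, for instance, to every Daubechies wavelet other than the Haar function, for all $H\in(0,1)$ below its Hölder exponent.

**Corollary 2.2.** *Suppose in addition that $\{2^{m/2}\psi_{m,k}:m,k\in\mathbb Z\}$ is an orthonormal basis of $L^2(\mathbb R)$. Then (2.3) holds automatically. There are two series (2.2) whose coefficients have the same moduli and whose graphs have different Hausdorff dimensions.*

### 2.2 Hausdorff dimension and local time of functions in $\mathfrak X^H$

For the signed Takagi–Landsberg functions we can describe the full set of dimensions. Let

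$$d(H):=\inf_{x\in\mathfrak X^H}\dim\Gamma(x).$$

**Theorem 2.3.** *For every $H\in(0,1)$, the following assertions hold.*

*(a) We have $1<d(H)<2-H$ and $\{\dim\Gamma(x):x\in\mathfrak X^H\}=[d(H),2-H]$.*

*(b) The functions $x\in\mathfrak X^H$ with $\dim\Gamma(x)=d(H)$ and singular $\mu_x$ form a residual set.*

*(c) Every function in $\mathfrak X^H$, including $x^H$, can be turned into a function as in (b) by changing $o(2^m)$ of the $2^m$ signs in generation $m$.*

Two ingredients of (a) are known. The equality $\dim\Gamma(x^H)=2-H$ is proved in [3]. The inequality $\dim\Gamma(x)>1$ follows from a theorem of Przytycki and Urbański [20], which asserts it whenever the oscillation of $x$ on every interval $I$ is comparable to $|I|^H$.

For $H=1$, the occupation measure of the Takagi function is singular [6]. For $H<1$, prevalent Weierstrass-type functions have absolutely continuous occupation measures [7], as does fractional Brownian motion.

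Now let $p=1/H$ be an even integer. Denote by $s'$ the successor of $s<1$ in the dyadic partition $\mathbb T_n=\{k2^{-n}:0\le k\le 2^n\}$. The pathwise integral of [9, 14] is the limit of the compensated Riemann sums

$$R_n(F)=\sum_{s\in\mathbb T_n,\,s<1}\ \sum_{k=1}^{p-1}\frac{F^{(k)}(x(s))}{k!}\big(x(s')-x(s)\big)^k.$$

By [9, 19], this limit exists for all $x\in\mathfrak X^H$ and $F\in C^p(\mathbb R)$. The Tanaka formula of [9] extends the integral to less regular $F$. It requires a *local time of order $p$*, which at time $1$ is the weak limit in some $L^q(\mathbb R)$, $1\le q\le\infty$, of

$$L_n(y)=\sum_{s\in\mathbb T_n,\,s<1}\mathbf 1_{\{y\text{ lies between }x(s)\text{ and }x(s')\}}\,|x(s')-y|^{p-1}.$$

**Corollary 2.4.** *Let $p=1/H$ be an even integer, and let $x$ be as in Theorem 2.3 (b). Then $x$ has no local time of order $p$. Moreover, there is $F\in C^{p-1}(\mathbb R)$ with Lipschitz continuous $F^{(p-1)}$ for which $R_n(F)$ does not converge.*

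### 2.3 The size of the minimal dimension

**Theorem 2.5.** *There are absolute constants $c,C>0$ such that the following assertions hold.*

*(a) For all sufficiently small $H$,*

$$\frac{c\,H^2}{\log(1/H)}\le d(H)-1\le C\big(H\log(1/H)\big)^{1/3}.$$

*(b) For all $H$ sufficiently close to $1$,*

$$\frac{c\,(1-H)^3}{\log\frac1{1-H}}\le2-H-d(H)\le C(1-H)^{3/2}\log\frac1{1-H}.$$

**Remark 2.6.** The ratio $(d(H)-1)/(1-H)$ therefore tends to $0$ as $H\downarrow0$ and to $1$ as $H\uparrow1$. For very rough functions, the signs can remove almost all of the dimension in excess of $1$. Near $H=1$, no choice of signs can remove more than a negligible part of it. We do not know a formula for $d(H)$, nor the exact exponents in Theorem 2.5.

## 3 Proofs

For $t\in[0,1)$, let $I_m(t)$ be the half-open dyadic interval of length $2^{-m}$ that contains $t$. We say that it has generation $m$. We write $\mathcal H^s_\infty$ for Hausdorff content and $|E|$ for Lebesgue measure. Standard facts about dimension can be found in [5, 13].

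### 3.1 Proofs of Theorem 2.1 and Corollary 2.2

Summing geometric series gives a constant $\Lambda=\Lambda(\psi,H,A)\ge1$ such that all versions $g,g'$ satisfy

$$\begin{gathered}|g|\le\Lambda,\qquad|g(s)-g(t)|\le\Lambda|s-t|^H,\\ |g-g'|\le\Lambda2^{-mH}\quad\text{if $g$ and $g'$ agree in all generations below }m.\end{gathered}\tag{3.1}$$

The first lemma reduces the theorem to a density statement.

**Lemma 3.1.** *Let $d\geq1$. Suppose that the versions with singular occupation measure are dense, and that for every $s>d$ the versions with $\dim\Gamma(g)<s$ are dense. Then the versions with $\dim\Gamma(g)\le d$ and singular $\mu_g$ form a residual set. One of them differs from $f$ in only $o(2^m)$ signs of generation $m$.*

*Proof.* For a closed dyadic interval $I$, let $O_I$ be the set of versions $g$ with the following two properties:

- $\mathcal H_\infty^{d+|I|}(\Gamma(g|_I))<|I|^2$;
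- there is an open set $U\subset\mathbb R$ with $|U|<|I|^2$ and $|\{t\in I:g(t)\notin U\}|<|I|^2$.

Each property is stable under small uniform perturbations and holds on a dense set. Hence $O_I$ is open and dense.

Suppose that $g$ belongs to every $O_I$. Summing over the intervals of generation $i$ gives $\mathcal H^{d+2^{-i}}_\infty(\Gamma(g))<2^{-i}$. It also gives a set $U_i$ with $|U_i|<2^{-i}$ and $\mu_g(U_i^c)<2^{-i}$. Thus $\dim\Gamma(g)\le d$ and $\mu_g$ is singular. This proves the first assertion.

For the second, enumerate the dyadic intervals as $I^1,I^2,\dots$, and put $g_0=f$ and $N_1=0$. Given $g_{i-1}$ and $N_i$, choose $g_i\in O_{I^i}$ that agrees with $g_{i-1}$ below generation $N_i$. Membership in $O_{I^i}$ depends only on the restriction to $I^i$. We may therefore keep the signs of $g_{i-1}$ at all $\psi_{m,k}$ that vanish on $I^i$.

By openness, there is $N_{i+1}>N_i$ such that every version agreeing with $g_i$ below generation $N_{i+1}$ lies in $O_{I^i}$. So we may also keep the signs of $g_{i-1}$ from generation $N_{i+1}$ on. The limit of the $g_i$ lies in every $O_I$. For $N_i\le m<N_{i+1}$, it differs from $f$ in at most $2^m|I^i|+O(1)$ signs of generation $m$, and $|I^i|\to0$. ∎

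Translating and dilating all functions in (2.3) simultaneously, we may assume that the $\psi_{i,k}$ with $(i,k)\in S$ are supported in $[0,1]$. For a dyadic interval $W$ of generation $m$ with left endpoint $\ell2^{-m}$, put

$$S_W=\{(m+i,\,k+2^i\ell):(i,k)\in S\}.$$

The corresponding functions are $\psi_{i,k}(2^mt-\ell)$, and they are supported in the closure of $W$. For a version $g$ and $\theta\in\{-1,+1\}^S$, let $g_\theta$ be the version that has the signs $\theta$ on $S_W$ and agrees with $g$ elsewhere.

The next lemma shows that these finitely many signs can correlate $g$ with a cosine whose phase is chosen at random.

**Lemma 3.2.** *There are $\eta,\gamma\in(0,1]$, depending only on $\psi,H,A$, such that for every version $g$ and every dyadic interval $W$ of generation $m$,*

$$\frac1{2\pi}\int_0^{2\pi}\max_\theta\frac1{|W|}\int_W\cos\big(\eta2^{mH}g_\theta(t)-\alpha\big)\,dt\,d\alpha\ge\gamma.$$

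*Proof.* Let $\xi=\eta2^{mH}$ and $\Phi(\theta)=|W|^{-1}\int_We^{\mathrm i\xi g_\theta}\,dt$. Write $g_\theta=\bar g+\sum_{s\in S}\theta_su_s$, where $\bar g$ is the average of the $g_\theta$. Then

$$\widehat\Phi:=2^{-\#S}\sum_\theta\Phi(\theta)\prod_{s\in S}\theta_s=\frac1{|W|}\int_We^{\mathrm i\xi\bar g}\prod_{s\in S}\mathrm i\sin(\xi u_s)\,dt.\tag{3.2}$$

By (3.1), the oscillation of $\xi\bar g$ on $W$ is at most $\eta\Lambda$. For $s=(i,k)$, we have $\xi u_s(t)=\eta b_s\psi_{i,k}(2^mt-\ell)$ with $b_s\in2^{-iH}[A^{-1},A]$. Therefore

$$|\widehat\Phi|=\eta^{\#S}\Big(\prod_{s\in S}b_s\cdot\Big|\int\prod_{s\in S}\psi_s\,dt\Big|+O(\eta)\Big),$$

uniformly in $g$ and $W$. By (2.3), we can fix $\eta$ so that $|\widehat\Phi|\ge\gamma_0$ for a constant $\gamma_0>0$.

The signs $\prod_s\theta_s$ sum to zero, so there are $\theta,\theta'$ with $|\Phi(\theta)-\Phi(\theta')|\ge\gamma_0$. The average over $\alpha$ of the larger of $\operatorname{Re}(e^{-\mathrm i\alpha}\Phi(\theta))$ and $\operatorname{Re}(e^{-\mathrm i\alpha}\Phi(\theta'))$ equals $|\Phi(\theta)-\Phi(\theta')|/\pi$. Take $\gamma=\gamma_0/\pi$. ∎

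Fix an integer $M$ that exceeds all generations occurring in $S$ and satisfies $\eta\Lambda2^{-MH}\le\gamma/8$. Put

$$\varepsilon=\frac{\gamma^2(1-H)}{32M}.\tag{3.3}$$

We now apply Lemma 3.2 on all scales. This forces the function, at most times, to take values at which a lacunary cosine sum is abnormally large. Such values are rare, as in the classical singularity of Riesz products.

**Lemma 3.3.** *For every version $g$ and every $j_0\ge1$, there is a version $\tilde g$ that agrees with $g$ below generation $j_0M$, satisfies $\dim\Gamma(\tilde g)\le2-H-\varepsilon$, and has a singular occupation measure.*

*Proof.* **Step 1: the construction.** Let $\alpha_j$, $j\ge j_0$, be independent and uniform on $[0,2\pi]$. Let $\xi_j=\eta2^{jMH}$ and $g_{j_0-1}=g$. We obtain $g_j$ from $g_{j-1}$ as follows. For each dyadic interval $W$ of generation $jM$, choose the signs on $S_W$ so as to maximize

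$$\int_W\cos(\xi_jg_j(t)-\alpha_j)\,dt,$$

breaking ties by a fixed rule. The choices for different $W$ do not interact, and they involve only generations in $[jM,(j+1)M)$. Hence $g_j$ converges to a version $\tilde g$. We show that $\tilde g$ has the asserted properties almost surely.

**Step 2: two large deviation bounds.** For large $k$, let

$$k'=\lfloor k/H\rfloor,\qquad n_k=k'-k,\qquad q_k=e^{-\gamma^2n_k/32},\qquad T_k(y)=\frac1{n_k}\sum_{j=k+1}^{k'}\cos(\xi_jy-\alpha_j).$$

For fixed $y$, Hoeffding's inequality gives

$$\mathbb P\big[T_k(y)\ge\gamma/4\,\big|\,\alpha_{j_0},\dots,\alpha_k\big]\le q_k.\tag{3.4}$$

Let $[t]_j$ be the left endpoint of $I_{(j+1)M}(t)$, and put $X_j(t)=\cos(\xi_jg_j([t]_j)-\alpha_j)$. By (3.1) and the choice of $M$,

$$\xi_j|g_j(t)-g_j([t]_j)|\le\gamma/8\qquad\text{and}\qquad\xi_j|\tilde g(t)-g_j(t)|\le\gamma/8.\tag{3.5}$$

Let $\tau$ be uniform on $[0,1)$ and independent of the phases. Let $\mathcal G_j$ be generated by $[\tau]_j$ and $\alpha_{j_0},\dots,\alpha_j$, so that $X_j(\tau)$ is $\mathcal G_j$-measurable. Given $\mathcal G_{j-1}$, both $g_{j-1}$ and $W=I_{jM}(\tau)$ are known, and $(\tau,\alpha_j)$ is uniform on $W\times[0,2\pi]$. Lemma 3.2 and (3.5) yield

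$$\mathbb E[X_j(\tau)\,|\,\mathcal G_{j-1}]\ge7\gamma/8.$$

The average $n_k^{-1}\sum_{j=k+1}^{k'}X_j$ is constant on each dyadic interval of generation $(k'+1)M$. Call such an interval *bad* if this average is less than $5\gamma/8$. By the Azuma–Hoeffding inequality,

$$\mathbb E[\text{total length of the bad intervals}]\le q_k.\tag{3.6}$$

Outside the bad intervals, (3.5) gives $T_k(\tilde g(t))\ge3\gamma/8$.

Call the dyadic intervals of length $2^{-kM}$ on the vertical axis *rows*. A row is *marked* if $T_k\ge\gamma/4$ at its lower endpoint. Since $\xi_{k'}\le\eta2^{kM}$ and the $\xi_j$ grow geometrically, the oscillation of $T_k$ on a row is $O(1/n_k)$. Thus, for large $k$,

$$\tilde g(t)\text{ lies in a marked row whenever $t$ is not in a bad interval.}\tag{3.7}$$

**Step 3: covering the graph.** Let $s=2-H-\varepsilon$. The graph over a bad interval is covered by $O(2^{(k'+1)M(1-H)})$ squares of side $2^{-(k'+1)M}$. By (3.6), the $s^{\text{th}}$ powers of the sides of all these squares have expected sum $O(2^{k'M\varepsilon}q_k)$.

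Next, let $I$ be a dyadic interval of generation $kM$. By (3.1), the set $\tilde g(I)$ lies within $2\Lambda2^{-kMH}$ of the value of $g_k$ at the left endpoint of $I$. So it is covered by a family of $O(2^{kM(1-H)})$ rows that depends only on $\alpha_{j_0},\dots,\alpha_k$. Retain the squares $I\times J$ for which $J$ is a marked row of this family. By (3.7), these squares cover the rest of the graph over $[0,1)$. By (3.4), the $s^{\text{th}}$ powers of their sides have expected sum $O(2^{kM\varepsilon}q_k)$.

We have $n_k\ge k(1-H)/H-1$ and $\log2<1$. Hence (3.3) implies that $2^{k'M\varepsilon}q_k\to0$. By Fatou's lemma, $\mathcal H^s_\infty(\Gamma(\tilde g))=0$ almost surely.

**Step 4: the occupation measure.** Let $E_k$ be the union of the marked rows that meet $[-\Lambda,\Lambda]$. By (3.4), (3.6), and (3.7),

$$\mathbb E\big[|E_k|+\mu_{\tilde g}(E_k^c)\big]=O(q_k).$$

This is summable. So, almost surely, $\liminf_kE_k$ is a Lebesgue null set that carries $\mu_{\tilde g}$. ∎

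*Proof of Theorem 2.1.* By Lemma 3.3, the hypotheses of Lemma 3.1 hold with $d=2-H-\varepsilon$. ∎

*Proof of Corollary 2.2.* Suppose that (2.3) fails. By dilation, every finite product of distinct $\psi_{m,k}$, $m,k\in\mathbb Z$, then has integral zero. Let $m\ge1$. The function $\psi\psi_{m,k}$ is orthogonal to all basis elements except possibly $\psi$ and $\psi_{m,k}$. Hence

$$\psi\psi_{m,k}=b_1\psi+b_2\psi_{m,k}$$

for some constants $b_1,b_2$. The support of $\psi_{m,k}$ has smaller diameter than that of $\psi$, so $b_1=0$. Therefore $\psi=b_2$ wherever $\psi_{m,k}\neq0$, and

$$\int\psi^n\psi_{m,k}\,dt=b_2^n\int\psi_{m,k}\,dt=0\qquad\text{for all }n\ge1.$$

The powers $\psi^n$ are linearly independent, because $\psi$ takes infinitely many values. Orthonormalizing them gives a sequence $u_1,u_2,\dots$ that is supported in a fixed bounded interval $J$ and is orthogonal to all generations $m\ge1$. Parseval's identity and Bessel's inequality now yield

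$$\infty=\sum_n\|u_n\|_2^2=\sum_{m\le0}\sum_k2^m\sum_n\langle u_n,\psi_{m,k}\rangle^2\le\sum_{m\le0}2^m\int_J\sum_k\psi_{m,k}^2\,dt<\infty.$$

This contradiction proves (2.3).

In view of Theorem 2.1, it remains to find one series (2.2) with $\dim\Gamma(f)=2-H$. We use the energy method, as in [15, 22]. Let the $c_{m,k}$ be independent and uniform on $[1,2]$. Choose an open interval $U$ on which $|\psi|\ge\kappa>0$, and let $\delta>0$.

By the ergodic theorem, for almost every $t$ the set of $m$ with $2^mt\in U+\mathbb Z$ has positive density. So there are a set $E\subset[0,1]$ of positive measure and a number $n_0$ with the following property: for all $t\in E$ and $n\ge n_0$, some such $m$ lies in $[n,(1+\delta)n]$. We may assume that $E$ has small diameter.

For distinct $s,t\in E$, take the least $n$ with $2^{-n}\operatorname{diam}(\operatorname{supp}\psi)<|s-t|$. We obtain $(m,k)$ with $m\le(1+\delta)n$, $|\psi_{m,k}(t)|\ge\kappa$, and $\psi_{m,k}(s)=0$. Thus $f(s)-f(t)$ has a density bounded by $C|s-t|^{-(1+\delta)H}$. For $r>1$, it follows that

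$$\mathbb E\big[(|s-t|^2+|f(s)-f(t)|^2)^{-r/2}\big]\le C_r|s-t|^{1-r-(1+\delta)H}.$$

The right-hand side is integrable over $E\times E$ if $r<2-(1+\delta)H$. Frostman's criterion gives $\dim\Gamma(f)\ge2-H$ almost surely. The reverse inequality follows from (3.1). ∎

### 3.2 Proofs of Theorem 2.3 and Corollary 2.4

From now on, let $a=2^{-H}$, $\lambda=2^{H-1}$, and $\varphi(t)=\operatorname{dist}(t,\mathbb Z)$. Indexing the signs by dyadic intervals, we write (2.1) as

$$x(t)=\sum_{m=0}^\infty a^m\theta_{I_m(t)}\varphi(2^mt).$$

Let $x_m$ be the sum of the first $m$ terms. It is affine on each interval $I$ of generation $m$ and agrees with $x$ at the endpoints of $I$.

Let $\Delta_I$ be the increment of $x$ over $I$. The increments over the two halves of $I$ are $\frac12(\Delta_I\pm a^m)$. Consequently,

$$|\Delta_I|\le\frac{\lambda}{1-\lambda}a^m,\qquad|x-x_m|\le\frac{a^m}{2(1-a)},\qquad\operatorname{osc}_Ix\ge\frac{a^m}2.\tag{3.8}$$

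In particular, the oscillation of $x$ on any interval $I$ is comparable to $|I|^H$.

To *graft* $y\in\mathfrak X^H$ on a dyadic interval $I$ means to copy the signs of $y$ onto $I$ and its dyadic subintervals. After this operation, the graph over $I$ is an invertible affine image of $\Gamma(y)$.

*Proof of Theorem 2.3.* Let $s>d(H)$, and choose $y\in\mathfrak X^H$ with $\dim\Gamma(y)<s$. Grafting $y$ on all intervals of generation $N$ produces a function whose graph has dimension less than $s$, and it leaves the earlier signs unchanged. Such functions are therefore dense. Those with singular occupation measure are dense by Lemma 3.3. Lemma 3.1 with $d=d(H)$ now proves (b) and (c).

In particular, $d(H)=\dim\Gamma(x_*)$ for some $x_*\in\mathfrak X^H$. We have $d(H)<2-H$ by Theorem 2.1, and $d(H)>1$ by (3.8) and [20]. All dimensions are at most $2-H$ by Hölder continuity, and $x^H$ attains this value [3].

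Now let $d(H)<s<2-H$. The compact set $\Gamma(x^H)$ has infinite $s$-dimensional Hausdorff measure. By Besicovitch's theorem on subsets of finite measure, it has a compact subset $\Gamma'$ of dimension $s$. Let $K\subset[0,1]$ be the projection of $\Gamma'$.

Put $\theta_I=+1$ whenever the closure of $I$ meets $K$, and graft $x_*$ on each maximal dyadic interval whose closure misses $K$. The resulting function $x$ equals $x^H$ on $K$. Its graph is the union of $\Gamma'$ and countably many affine copies of $\Gamma(x_*)$. Hence $\dim\Gamma(x)=s$. ∎

*Proof of Corollary 2.4.* By [19, Theorem 2.1], $x$ has $p^{\text{th}}$ variation $t\mapsto vt$ for a constant $v>0$. For continuous $h$, it follows that

$$\int L_nh\,dy=\frac1p\sum_{s\in\mathbb T_n,\,s<1}|x(s')-x(s)|^p\big(h(x(s))+o(1)\big)\longrightarrow\frac vp\int h\,d\mu_x.$$

The $L_n$ are supported in a fixed compact set. A weak limit of $(L_n)$ in any $L^q$ would thus be a density of $\frac vp\mu_x$, which is impossible.

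If $F^{(p-1)}$ is Lipschitz continuous, Taylor's formula gives

$$F(x(1))-F(x(0))=R_n(F)+\frac1{(p-1)!}\int L_nF^{(p)}\,dy.$$

If $R_n(F)$ converged for all such $F$, then $(L_n)$ would be weakly Cauchy in $L^1$. Since $L^1$ is weakly sequentially complete, $(L_n)$ would have a weak limit, which we have just excluded. ∎

### 3.3 Proof of Theorem 2.5

In this section, $c$ and $C$ denote positive absolute constants. For $H\le2/5$ we have $\lambda\le2/3$. By (3.8), every interval $I$ of generation $m$ then satisfies

$$|\Delta_I|\le2a^m\qquad\text{and}\qquad\operatorname{osc}_Ix\le(2+2/H)a^m.\tag{3.9}$$

*Proof of the upper bound in (a).* For small $H$, many generations have nearly the same amplitude. We use them to steer $x$ towards the points of a lattice.

**Step 1: the signs.** Fix an integer $K\ge4$, and put $R=3^K$. Let $m_j$ be the least $m\geq 0$ with $a^m\le3^{-j}$. *Stage $j$* consists of the generations $m_j\le m<m_{j+1}$. There are at most $N:=H^{-1}\log_23+1$ of them, and they satisfy $3^{-j-1}<a^m\le3^{-j}$.

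We define the signs recursively. For an interval $I$ of generation $m_j$, let the *target* $z(I)$ be a point of $R3^{-j}\mathbb Z$ nearest to the value of $x_{m_j}$ at the midpoint of $I$. Let $J\subset I$ be a dyadic interval whose generation $m$ is in stage $j$. Put $\theta_J=+1$ if the value of $x_m$ at the midpoint of $J$ is at most $z(I)$, and put $\theta_J=-1$ otherwise.

Fix $t\in[0,1)$. Write $z_j=z(I_{m_j}(t))$, so that $z_0=0$. Within stage $j$, let $D_m=|x_m(t)-z_j|$ for $m_j\le m\le m_{j+1}$. By (3.9), $x_m(t)$ differs by at most $a^m$ from the value of $x_m$ at the midpoint of $I_m(t)$. Hence, for $m$ in stage $j$,

$$D_{m+1}=D_m-a^m\varphi(2^mt)\quad\text{if }D_m>a^m,\qquad\quad D_{m+1}\le\tfrac32a^m\quad\text{if }D_m\le a^m.\tag{3.10}$$

Initially $D_{m_j}\le(R/2+1)3^{-j}$, and this bound persists by (3.10). It follows that $|z_{j+1}-z_j|\le R3^{-j}$ and $z_j\to x(t)$. Therefore

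$$|z_{j'}-z_j|\le\tfrac32R3^{-j}\quad\text{for }j'\geq j,\qquad\quad|x(t)-z_j|\le\tfrac32R3^{-j}.\tag{3.11}$$

**Step 2: a dichotomy.** Call stage $j$ a *hit* for $t$ if $D_m\le a^m$ for some $m$ in this stage, and a *miss* otherwise. We show that a hit restricts the value $x(t)$, while a miss restricts the time $t$.

If stage $j$ is a hit, then

$$z_j=z_{j+1}=\dots=z_{j+K-2}.\tag{3.12}$$

Indeed, as long as the target remains $z_j$, (3.10) shows that $|x_m(t)-z_j|\le\frac323^{-j}$ from the end of stage $j$ on. At the start of stage $j+i$, the relevant midpoint value is therefore within $2\cdot3^{-j}$ of $z_j$. For $i\le K-2$, the new lattice contains $z_j$ and has spacing at least $9\cdot3^{-j}$. So the target does not change.

If stage $j$ is a miss, then (3.10) gives $\sum_ma^m\varphi(2^mt)\le R3^{-j}$, where the sum runs over the stage. Let $t_1,t_2,\dots$ be the binary digits of $t$. We have $\varphi(2^mt)\ge1/4$ whenever $t_{m+1}\ne t_{m+2}$. Such a change of digits can thus occur for at most $12R$ generations $m$ of the stage.

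**Step 3: counting.** Consider the times $t$ that have exactly $q$ hits among the stages $0,\dots,n-1$. Let $\mathcal I_{n,q}$ be the set of their intervals $I_{m_n}(t)$, and let $\mathcal Z_{n,q}$ be the set of their targets $z_n$.

An interval is determined by the first digit and the positions of the changes of digits. Choosing first which stages are hits, we get

$$\#\mathcal I_{n,q}\le2\cdot2^n\cdot2^{Nq}(N+1)^{12Rn}.$$

To count the targets, let $F$ be the set of $\ell\in\{1,\dots,n\}$ with $1\le\ell-j\le K-2$ for some hit $j$. By (3.12), $z_\ell=z_{\ell-1}$ for $\ell\in F$. Suppose that $F$ consists of $r$ maximal runs of consecutive integers. There are $\binom{n+1}{2r}$ subsets of $\{1,\dots,n\}$ with $r$ runs.

The set $F$ contains $j+1$ for each of the $q$ hits $j$. Each run, except possibly the last, contains $K-3$ further elements, which come from its last hit. Thus $\#F\ge q+(r-1)(K-3)$.

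The complement of $F$ has at most $r+1$ runs. By (3.11), across such a run of length $u$, the initial target leaves at most $4\cdot3^u$ possibilities for the final one. Hence

$$\#\mathcal Z_{n,q}\le\sum_{r\geq0}\binom{n+1}{2r}4^{r+1}\,3^{n-q-(r-1)(K-3)}\le R\,3^{n-q}\big(1+11R^{-1/2}\big)^{n+1}.$$

Since $HN\log2=\log3+H\log2$, the main terms involving $q$ cancel, and we obtain

$$H\log\#\mathcal I_{n,q}+\log\#\mathcal Z_{n,q}\le(1+\delta)\,n\log3+O(1),\qquad\delta:=C\big(HR\log(1/H)+R^{-1/2}\big).\tag{3.13}$$

Here and in the next step, the $O$-terms may depend on $H$ and $R$.

**Step 4: the dimension.** We use McMullen's comparison of two scales [18]. Let $P$ be the sum, over $n\ge1$ and $0\le q\le n$, of $n^{-3}$ times the uniform distribution on the left endpoints of the intervals in $\mathcal I_{n,q}$. Define $Q$ in the same way from $\mathcal Z_{n,q}$. Empty sets are omitted, and both measures are finite. For fixed $t$, put

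$$U(r)=-\log P\big(B(t,e^{-r})\big),\qquad V(r)=-\log Q\big(B(x(t),e^{-r})\big),$$

where the balls are closed.

Take the least $n$ with $2R3^{-n}\le e^{-Hr}$. Then also $2^{-m_n}\le e^{-r}$. So (3.11) and (3.13) give

$$U(r)+\frac{V(Hr)}H\le(1+\delta)r+O(\log r).$$

As $U$ and $V$ are bounded below, $V(r)/r$ is bounded for large $r$. Hence there is a sequence $r\to\infty$ along which

$$\frac{V(r)}r\le\frac{V(Hr)}{Hr}+o(1),$$

for otherwise $V(r)/r$ would tend to infinity along a geometric sequence with ratio $1/H$. Along this sequence, $U(r)+V(r)\le(1+\delta)r+o(r)$.

Thus $P\otimes Q$ has lower local dimension at most $1+\delta$ at every point $(t,x(t))$ with $t<1$. This implies $\dim\Gamma(x)\le1+\delta$. Choosing $R$ within a factor $3$ of $(H\log(1/H))^{-2/3}$ proves the bound. ∎

*Proof of the lower bound in (a).* Let $x\in\mathfrak X^H$ be arbitrary. Put

$$n=\lceil H^{-1}\log_2(32/H)\rceil,\qquad L=nH,\qquad\rho=2^{-(2L+1)/(1-H)}.$$

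For small $H$, we have $2^{-n}\le\rho<1/2$ and $\rho\ge cH^2$.

For $I$ of generation $m$, let $X(I)=x(\bar I)+[-a^m,a^m]$. These intervals are nested, and $|X(I)|\le4a^m/H$ by (3.9). In this proof, the *children* of $I$ are its $2^n$ subintervals of generation $m+n$. Every child $J$ satisfies $|X(J)|\le a^m/8$.

By (3.8), there are two children $J_1,J_2$ such that $X(J_1)$ and $X(J_2)$ have distance at least $a^m/4$. We call them *special*. For every child $J$, the set $X(J)$ is disjoint from $X(J_1)$ or from $X(J_2)$.

Define a probability measure $\nu$ on $[0,1)$ recursively along the generations $0,n,2n,\dots$. Each special child receives the fraction $\rho$ of the mass of its parent, and the other children share the rest equally. Each of the others then receives a fraction of at most $2^{-n}$. By the law of large numbers,

$$\nu(I_{kn}(t))\le2^{-kn(1-2\rho-o(1))}\qquad\text{for $\nu$-a.e. }t.\tag{3.14}$$

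Let $w$ be any finite measure on $\mathbb R$. Write the smaller of $w(X(J_1))$ and $w(X(J_2))$ as $u\cdot w(X(I))$. One special child has this mass, and every other child $J$ has $w(X(J))\le(1-u)w(X(I))$. For $\kappa\in(0,1)$ and $q=1/(1-\kappa)$, Hölder's inequality yields

$$\sum_J\nu(J|I)\,w(X(J))^\kappa\le\big(\rho u^\kappa+(1-\rho)(1-u)^\kappa\big)\,w(X(I))^\kappa\le2^{-\kappa h_q}\,w(X(I))^\kappa,\tag{3.15}$$

where $h_q=\frac1{1-q}\log_2(\rho^q+(1-\rho)^q)$. As $\kappa\downarrow0$, the number $h_q$ tends to the binary entropy of $\rho$. We can therefore fix $\kappa$ such that $h_q>h:=\rho\log_2(1/\rho)$.

Let $k'=\lfloor k/H\rfloor$. For $I$ of generation $kn$, let $w_I$ be the image of $\nu(\cdot|I)$ under $x$. Iterate (3.15) with $w=w_I$ from generation $kn$ to generation $k'n$. Markov's inequality then shows that

$$w_{I_{kn}(t)}\big(X(I_{k'n}(t))\big)\le2^{-h(k'-k)}$$

outside a set of $\nu$-measure at most $2^{-\kappa(h_q-h)(k'-k)}$. By the Borel–Cantelli lemma, this holds for $\nu$-a.e. $t$ and all large $k$.

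Since $2^{-kn}\le a^{k'n}$, the dyadic square of side $2^{-kn}$ containing $(t,x(t))$ lies in $I_{kn}(t)\times X(I_{k'n}(t))$. Its mass under the lift of $\nu$ to the graph is thus at most $\nu(I_{kn}(t))2^{-h(k'-k)}$. By (3.14) and Billingsley's lemma,

$$\dim\Gamma(x)\ge1-2\rho+\frac{(1-H)h}{L}=1+\frac\rho L\ge1+\frac{cH^2}{\log(1/H)}.\qquad∎$$

*Proof of the lower bound in (b).* We track the constants in Section 3.1 for $\psi=e_{0,0}$, $S=\{(0,0)\}$, and $H\ge1/2$. The bound

$$|x(s)-x(t)|\le\sum_ma^m\min\{2^m|s-t|,1\}$$

shows that (3.1) holds with $\Lambda=C/(1-H)$. Take $\eta=1/\Lambda$. Then $\xi\bar g$ oscillates by at most $1$ on $W$, and (3.2) gives

$$|\widehat\Phi|\ge\cos(1)\int_0^1\sin(\eta e_{0,0}(t))\,dt\ge c\eta.$$

We may thus take $\gamma=c(1-H)$ and $M\le C\log\frac1{1-H}$. The assertion follows from (3.3) and Lemma 3.3. ∎

*Proof of the upper bound in (b).* Let $x\in\mathfrak X^H$ be arbitrary, with $H$ close to $1$. Call an interval $I$ of generation $m$ *steep* if $|\Delta_I|\ge2a^m$, and *flat* otherwise. We show that flat intervals are rare, and that level sets hardly branch along steep ones. Counting subintervals in this way is a familiar route to lower bounds; compare [17, Section 3].

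**Step 1: flat intervals are rare.** The normalized increments $Z_m(t)=a^{-m}\Delta_{I_m(t)}$ satisfy

$$Z_{m+1}=\lambda(Z_m+\sigma_m),\qquad\sigma_m(t)=\theta_{I_m(t)}(1-2t_{m+1}),$$

where $t_{m+1}$ is again a binary digit of $t$. Under Lebesgue measure, the $\sigma_m$ are independent symmetric signs, whatever the $\theta_I$ are. This is the observation behind [19, Theorem 2.1].

Extend $(\sigma_m)$ independently to negative $m$, and put $\tilde Z_m=\sum_{i\ge1}\lambda^i\sigma_{m-i}$. This sequence is stationary and ergodic, and $\tilde Z_m-Z_m\to0$. At least $\lfloor1/(1-H)\rfloor$ of the weights $\lambda^i$ are at least $1/2$. So the Littlewood–Offord inequality [12] gives

$$\mathbb P[|\tilde Z_0|<3]<\rho:=C\sqrt{1-H}.$$

Write $m'=\lfloor m/H\rfloor$ and $n=m'-m$. By the ergodic theorem, there are $m_*$ and a set $G\subset[0,1)$ of positive measure with the following property: for all $t\in G$ and $m\ge m_*$, at most $\rho n$ of the intervals $I_\ell(t)$, $m\le\ell<m'$, are flat.

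**Step 2: counting.** Fix a dyadic square $I\times B$ of side $2^{-m}$ and a point $y\in B$. Call a dyadic interval $J\subset I$ of generation $\ell\le m'$ *relevant* if $x(J)$ meets $B$. Since $2^{-m}\le a^{m'}$, the set $x(J)$ then comes within $a^\ell$ of $y$.

Let $Y(J)$ be the interval between the values of $x$ at the endpoints of $J$. If $J$ is steep, the increments over its two halves have the same sign. The corresponding intervals $Y(\cdot)$ therefore partition $Y(J)$.

Fix $J$ of generation $\ell$, and let $\ell<\ell'\le m'$. Consider the descendants $J'$ of generation $\ell'$ whose ancestors in the generations $\ell,\dots,\ell'-1$ are all steep. The intervals $Y(J')$ have disjoint interiors and length at least $a^{\ell'}/2$. By (3.8), $x(J')$ lies within $2a^{\ell'}$ of $Y(J')$. If $J'$ is relevant, then $Y(J')$ meets $[y-3a^{\ell'},y+3a^{\ell'}]$. Hence at most $14$ of these descendants are relevant.

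Now prescribe the set of generations in $[m,m')$ at which the ancestor is flat, and suppose that it has $r$ elements. Each of these generations contributes a factor of at most $2$. Each of the at most $r+1$ runs of steep generations contributes a factor of at most $14$. For $m\ge m_*$, the number of relevant intervals of generation $m'$ that meet $G$ is thus at most

$$\sum_{r\le\rho n}\binom nr14^{r+1}2^r\le14\,(28e/\rho)^{\rho n}.$$

It follows that

$$|\{t\in G\cap I:x(t)\in B\}|\le14\cdot2^{-m-n}(28e/\rho)^{\rho n}.$$

The mass distribution principle yields

$$\dim\Gamma(x)\ge1+\frac{1-H}H\Big(1-\rho\log_2\frac{28e}\rho\Big)\ge2-H-C(1-H)^{3/2}\log\frac1{1-H}.$$

This completes the proof of Theorem 2.5. ∎
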